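# Root-free and hypermap versions of Bernardi's bijection for tree-rooted maps

Claude

*Autonomous unpublished manuscript*

## 1. Background and results

A *tree-rooted map* is a rooted planar map with a distinguished spanning tree. Mullin [M] proved that there are $C_nC_{n+1}$ of them with $n$ edges, where $C_n$ is the Catalan number. The strongest related results that I know are the following.

- Bernardi [B] gave a bijection onto pairs consisting of a rooted plane tree with $n$ edges and a noncrossing partition of $n+1$ points. It is equivalent to an earlier recursive bijection of Cori, Dulucq and Viennot [CDV].
- Bernardi and Chapuy [BC] extended it to *covered maps*, that is, orientable maps with a marked one-face spanning submap. The partition becomes a bipartite one-face map of the same genus.
- Bousquet-Mélou and Krattenthaler [BK] proved cyclic sieving phenomena for trees and tree-rooted maps under rerooting.

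The tree produced by Bernardi's bijection depends on the root, even as an abstract graph. For example, the words $bbb\bar b\bar b\bar b$ and $b\bar bbb\bar b\bar b$ encode two rootings of the same map. The first gives a star with three edges, and the second gives a path. The first theorem below shows that the factorisation exists before any root is chosen.

*Rerooting* moves the root to the next corner in the tour of the spanning tree. It defines an action of $\mathbb Z/2n$ on tree-rooted maps, and on rooted plane trees, with $n$ edges. For $k+l=n$, put

$$N_{k,l}(q)=\frac{[n]!\,[n+1]!}{[k]!\,[k+1]!\,[l]!\,[l+1]!},\qquad [j]!=\prod_{i=1}^j\frac{1-q^i}{1-q}.$$

This is a $q$-Narayana polynomial.

**Theorem 1 (root-free factorisation).** For $n\ge1$ there is an explicit map $\tau$ from tree-rooted maps with $n$ edges to rooted plane trees with $n$ edges, with the following properties.

(a) It commutes with rerooting.

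(b) For every tree $T$, there is an explicit bijection from $\tau^{-1}(T)$ to the noncrossing partitions of $n+1$ points. It sends the number of vertices to the number of blocks.

(c) Suppose that $g\in\mathbb Z/2n$ has order $d$ and fixes $T$. Then $g$ fixes exactly $N_{k,l}(e^{2\pi i/d})$ of the maps in $\tau^{-1}(T)$ with $k+1$ vertices and $l+1$ faces.

Part (b) alone gives a new bijection between the two sets in Bernardi's theorem. Parts (a) and (c) are the strengthening: the bijection descends to unrooted objects, and cyclic sieving holds over each individual tree.

The second theorem extends the Bernardi–Chapuy theorem from edges to hyperedges of arbitrary degrees. Covered hypermaps and cacti are defined in Section 5.

**Theorem 2 (hypermaps of any genus).** Fix nonnegative integers $p_1,p_2,\dots$ with $1\le N=\sum ip_i<\infty$, and put $n=\sum(i-1)p_i$. There is an explicit bijection between

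- covered hypermaps of genus $h$ with $v$ vertices, $f$ faces and $p_i$ hyperedges of degree $i$ for each $i$, and
- pairs consisting of a rooted cactus with the same hyperedge degrees and a rooted bipartite one-face map of genus $h$ with $n+1$ edges, $v$ white vertices and $f$ black vertices.

When all hyperedges have degree 2, this is the theorem of [BC]. When moreover $h=0$, it is the theorem of [B].

Section 6 combines the two theorems to treat shuffles of more than two parenthesis systems. It also shows that two natural strengthenings of Theorem 1 are false.

**Credit for the methods.** The map $\tau$ smooths the crossings of two curve systems. This operation is a discrete form of Thurston's earthquakes, studied by Luo [L], and it resembles Bettinelli's slit-slide-sew operations [Be]. The new point is that on a disc its fibres all have the same size. The proof of Theorem 2 combines Bernardi's vertex explosion with arborescences.

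## 2. Smoothing crossings

Place $X=\mathbb Z/2n$ counterclockwise on a circle, equally spaced. Throughout, a *matching* is a set of chords that have distinct endpoints and do not cross.

The tour of a rooted plane tree encodes it as a perfect matching $T$ of $X$. Write $T(x)$ for the partner of $x$.

The tour of the spanning tree encodes tree-rooted maps bijectively as pairs $(\alpha,\beta)$ of matchings whose supports partition $X$; see [M] and [B, §2]. Here $\alpha$ records the tree edges and $\beta$ the other edges. The map has $|\alpha|+1$ vertices and $|\beta|+1$ faces. In both encodings, rerooting is rotation of $X$.

To obtain $\tau(\alpha,\beta)=\alpha*\beta$, draw both matchings in the disc and smooth every crossing: join each $\beta$-branch to the $\alpha$-branch that precedes it counterclockwise. We now give a formal version of this definition and determine the fibres.

Fix a matching $\beta$. For each $\{x,y\}\in\beta$, draw a *cut* from $x-\frac12$ to $y-\frac12$. It separates the cyclic intervals $[x,y)$ and $[y,x)$. The cuts are disjoint and divide the disc into *pieces*, whose adjacency graph is a tree.

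A *pattern* on $Y\subseteq X$ consists of

- a number of marked points on each cut, and
- in each piece, a perfect matching of the marked points and the points of $Y$ on its boundary, in which no two points of the same cut are matched.

**Lemma 3.** Gluing the pieces is a bijection from patterns on $Y$ to perfect matchings of $Y$.

*Proof.* Each glued curve follows a non-backtracking walk in the tree of pieces. It is therefore not closed, and it visits each piece at most once. The curves are disjoint, so they define a perfect matching of $Y$.

This matching determines the pattern. A curve crosses a cut exactly when the cut separates its endpoints. The curves crossing a cut do so in the order of their endpoints on one side. Two points of a piece are matched exactly when they lie on the same curve.

Finally, every perfect matching arises, by drawing its chords as straight segments. ∎

Given $(\alpha,\beta)$, take the pattern of $\alpha$. For each $\{x,y\}\in\beta$, add two arcs, called *hooks*:

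- on the $[x,y)$ side of the cut, join $x$ to a new point of the cut, nearer to $x-\frac12$ than all existing points;
- on the other side, join $y$ to a new point nearer to $y-\frac12$ than all existing points.

Each hook joins consecutive points on the boundary of a piece, so it crosses nothing. Each side of each cut has gained one point. Identify the points on the two sides in order. This gives a pattern on $X$, and we **define $\alpha*\beta$ to be its perfect matching**.

This is the smoothing described above. If the strands at a cut were $P_1Q_1,\dots,P_mQ_m$, listed from $x$ and with the $P_i$ on the $[x,y)$ side, then the new connections are $xQ_1,P_1Q_2,\dots,P_my$.

The definition uses only the cyclic order of $X$, which proves Theorem 1(a).

Say that a chord $\{x,y\}$ *faces* a perfect matching $T$ if

$$T(x)\notin[x,y)\quad\text{and}\quad T(y)\notin[y,x).$$

In the tree $T$, this says that steps $x$ and $y$ of the tour point towards each other. Let $\mathcal F(T)$ be the set of matchings, not necessarily perfect, all of whose chords face $T$.

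**Proposition 4.** The map $(\alpha,\beta)\mapsto\beta$ is a bijection $\tau^{-1}(T)\to\mathcal F(T)$. It commutes with the rotations fixing $T$.

*Proof.* Let $\{x,y\}\in\beta$. In $\alpha*\beta$, the curves starting at $x$ and at $y$ cross the corresponding cut. Hence $\{x,y\}$ faces $\alpha*\beta$.

Conversely, let $\beta\in\mathcal F(T)$, and take the pattern of $T$ with respect to the cuts of $\beta$. For $\{x,y\}\in\beta$, the point $x$ lies in a piece adjacent to the corresponding cut. The curve from $x$ crosses this cut. Since it follows a path in the tree of pieces, it crosses this cut first, say at $z$.

Any marked points of the cut between $z$ and $x-\frac12$ would have to be matched among themselves in this piece, which is forbidden. So the arc from $x$ is a hook. The same holds for $y$.

Delete all hooks and identify the remaining points on the two sides of each cut in order. The result is a pattern on the complement of the support of $\beta$. By Lemma 3, it gives the unique $\alpha$ with $\alpha*\beta=T$. Compatibility with rotations is immediate. ∎

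## 3. Every fibre is a Catalan family

Identify $X$ with $\{1,\dots,2n\}$, and $T$ with its parenthesis word. Call $x$ an *opener* if $x<T(x)$, and a *closer* otherwise. For $x<y$, the facing condition becomes:

> **(F)** $y$ is a closer, $x\le T(y)$, and $x$ is not an opener with $T(x)<y$.

A *run* of a parenthesis word reads it from left to right, maintaining a stack of positions. At an opener, it pushes that position. At a closer $y$ with opener $o$, it makes one of two moves.

- **Skip:** delete $o$ from the stack if it is still there, and push $y$.
- **Link:** choose $x\le o$ in the stack, record the chord $\{x,y\}$, and remove $x$ and everything above it.

By induction, after position $t$ the stack lists in increasing order the positions $x\le t$ that

1. lie in no interval $[x',y']$ of a chord recorded so far, and
2. are not openers closed by time $t$.

A new chord $\{x,y\}$ is compatible with the recorded chords exactly when $x$ satisfies condition 1. Together with (F), this shows that **runs of $T$ from the empty stack are in bijection with $\mathcal F(T)$.**

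We also allow a run to start with $s\ge0$ *old tokens* on the stack, regarded as smaller than all positions of the word. Its *type* is $(s,\mu,e,l)$, where $\mu$ old tokens survive, the final stack has size $e$, and there are $l$ links. The survivors are always the bottom $\mu$ tokens.

A *path* of length $m$ is a sequence $(p_0,\dots,p_m)$ of nonnegative integers with $p_i\le p_{i-1}+1$. A step with $p_i\le p_{i-1}$ is a *drop*. The *type* of a path is

$$(p_0,\ \min_i p_i,\ p_m,\ \text{number of drops}).$$

**Lemma 5.** For every parenthesis word $w$ with $m$ pairs, there is an explicit type-preserving bijection from runs of $w$ to paths of length $m$.

*Proof.* We use induction on $m$. For $m=0$, the run with $s$ old tokens goes to the path $(s)$.

Suppose $w=w'w''$ with both factors nonempty parenthesis words, and take $w'$ as short as possible. A run of $w$ is a run of $w'$ of some type $(s,\mu',e',l')$, followed by a run of $w''$ of some type $(e',\mu'',e,l'')$. Its type is $(s,\min(\mu',\mu''),e,l'+l'')$. Concatenating the two paths gives the required bijection.

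Otherwise $w=(w')$. Let $o$ be its first opener. A run of $w$ with $s$ old tokens consists of a run of $w'$ with $s+1$ old tokens, the top one being $o$, followed by one last move. Let $P=(p_0,\dots,p_{m-1})$ be the path of the inner run, of type $(s+1,\mu,e,l)$. Before the last move, the tokens that are at most $o$ are the bottom $\mu$ tokens. There are three cases.

*Case 1: the last move links to the $(j+1)$-st token from the bottom, where $0\le j<\mu$.* The run has type $(s,j,j,l+1)$. Assign it the path

$$(p_0-1,\dots,p_{m-1}-1,\ j).$$

This gives, once each, the paths from $s$ whose last term is a minimum.

*Case 2: the last move is a skip, and $\mu=s+1$.* The token $o$ is still present, so the run has type $(s,s,e,l)$. Assign it

$$(s,\ p_0,\dots,p_{m-1}).$$

This gives, once each, the paths from $s$ whose minimum occurs only at index 0.

*Case 3: the last move is a skip, and $\mu\le s$.* The token $o$ is already gone, so the run has type $(s,\mu,e+1,l)$. Let $i\ge1$ be the first index with $p_i=\mu$. Assign the run

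$$(p_0-1,\dots,p_{i-1}-1,\ \mu,\ p_i+1,\dots,p_{m-1}+1).$$

The last minimum of this path is at index $i$, and $0<i<m$. Conversely, if a path $(q_0,\dots,q_m)$ has its last minimum at such an index $i$, then $q_{i+1}=q_i+1$, and we recover

$$P=(q_0+1,\dots,q_{i-1}+1,\ q_{i+1}-1,\dots,q_m-1).$$

In each case the assigned path has the type of the run. The three images partition the paths from $s$ according to whether the last minimum is at $m$, at $0$, or in between. ∎

*Proof of Theorem 1(b).* Proposition 4 and Lemma 5 with $s=0$ give a bijection from $\tau^{-1}(T)$ to the paths of length $n$ starting at 0. The number of drops is $|\beta|$.

Such a path encodes a partition of $\{0,\dots,n\}$ in the usual way. Keep a stack of blocks, initially with $\{0\}$ at level 0. At a rise to $p_i$, push a new block $\{i\}$. At a drop to $p_i$, pop all blocks above level $p_i$ and add $i$ to the block at that level.

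A popped block could receive a later element only by creating a crossing, so every noncrossing partition arises exactly once. The number of blocks is $n+1-|\beta|=|\alpha|+1$. ∎

**Example.** The word $ba\bar aa\bar b\bar a$ has $\alpha=\{23,46\}$ and $\beta=\{15\}$. Then $\alpha*\beta=\{16,23,45\}$, the path is $(0,1,0,1)$, and the partition is $\{0,2\},\{1\},\{3\}$.

## 4. Symmetries of a fibre

We prove Theorem 1(c). For $d=1$ it follows from (b), since $N_{k,l}(1)$ counts the noncrossing partitions of $n+1$ points with $k+1$ blocks [Kr].

Let $d\ge2$ and $L=2n/d$. By Proposition 4, we must count the $g$-invariant members of $\mathcal F(T)$ with $l$ chords. We may reroot $T$ freely.

**Step 1: the form of $T$.** Distinct diameters cross. So an invariant matching has at most one diameter, and has none unless $d=2$. There are two cases.

- If $T$ has no diameter, the region containing the centre of the disc is invariant. Rooting in that region gives $T=w^d$, where $w$ is a parenthesis word with $m=n/d$ pairs. Put $\varepsilon=0$.
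- If $T$ has a diameter, then $d=2$ and we may take $T=(w)w$, where $w$ has $m=(n-1)/2$ pairs. Put $\varepsilon=1$.

Lift $T$ to the $L$-periodic word on $\mathbb Z$ with period $wz^\varepsilon$. The letter $z$ stands for an end of the diameter, and is treated as an opener that is never closed.

Any chord of an invariant matching, other than a diameter, has the form $\{x,x+\delta\}$ with $0<\delta<n$. In fact $\delta<L$, since otherwise it would meet its translate by $L$. For the same reason, all chords of an $L$-periodic matching of $\mathbb Z$ are shorter than $L$. Thus invariant matchings without a diameter correspond to $L$-periodic matchings of $\mathbb Z$.

A chord shorter than $L$ faces $T$ exactly when its lift satisfies (F). To see this, translate its left end into the first $L$ positions of $w^d$ or $(w)w$. In the second case, the middle closer could be a right end only for the diameter.

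**Step 2: periodic matchings.** Call a run *tight* if $\mu=0$. We claim that periodic matchings satisfying (F) correspond bijectively to tight runs of $w$ with $s\le e+\varepsilon$.

Given a periodic matching, define the stack at each time by conditions 1 and 2 of Section 3. It may be infinite, but it is periodic and evolves by the same rules. A copy of $w$ removes some number $s$ of earlier tokens and leaves $e$ new ones. Ignoring the untouched tokens gives a tight run.

Since chords are shorter than $L$, the $s$ removed tokens come from the preceding period. That period left $e+\varepsilon$ tokens, so $s\le e+\varepsilon$. The run determines the positions of the tokens left by each period, and hence determines the matching.

Conversely, take a tight run with $s\le e+\varepsilon$. Perform it in every copy of $w$, using as old tokens the top $s$ tokens left by the preceding period. Every recorded chord satisfies (F), and its left end lies in no previously recorded interval. This gives the required periodic matching and proves the claim.

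By Lemma 5, tight runs correspond to paths with minimum 0. Such a path is determined by its $m$ increments, which are arbitrary integers at most 1. If it has $j$ drops, of sizes $a_1,\dots,a_j\ge0$, then

$$e+\varepsilon-s=m-j+\varepsilon-\sum_i a_i .$$

There are $\binom mj$ choices for the positions of the drops, and $\binom{m+\varepsilon}{j}$ choices of sizes that make this quantity nonnegative. So the number of invariant members of $\mathcal F(T)$ with no diameter and $l=dj$ chords is

$$\binom mj\binom{m+\varepsilon}{j}.\tag{1}$$

**Step 3: adding a diameter.** Let $d=2$. By (F), the diameter $\{x,x+n\}$ faces $T$ exactly when $x$ is a closer of $w$ or the letter $z$. It is compatible with a periodic matching exactly when $x$ lies in none of its intervals.

These positions $x$ are the tokens that are never removed, and there are $e+\varepsilon-s$ of them per period. Hence the number of invariant members with $l=2j+1$ chords is

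$$\binom mj\sum_{a_1,\dots,a_j\ge0}\max\Big(0,\ m-j+\varepsilon-\sum_i a_i\Big)=\binom mj\binom{m+\varepsilon}{j+1}.\tag{2}$$

**Step 4: evaluation.** Let $\zeta=e^{2\pi i/d}$. We use

$$N_{k,l}(q)=\frac1{[n+1]}\binom{n+1}{k}_q\binom{n+1}{l}_q=\frac1{[l+1]}\binom nl_q\binom{n+1}{l}_q$$

and the $q$-Lucas rule $\binom{ad+b}{a'd+b'}_\zeta=\binom a{a'}\binom b{b'}_\zeta$, valid for $0\le b,b'<d$.

If $n=dm$, the first expression vanishes at $\zeta$ unless $k$ and $l$ are each congruent to 0 or 1 modulo $d$. This leaves two possibilities:

- $l=dj$, where the value is $\binom mj^2$;
- $d=2$ and $l=2j+1$, where the value is $\binom mj\binom m{j+1}$.

If $d=2$ and $n=2m+1$, the second expression gives $\binom mj\binom{m+1}j$ for $l=2j$. For $l=2j+1$, exchanging $k$ and $l$ gives $\binom mj\binom{m+1}{j+1}$.

All these values agree with (1) and (2). This completes the proof of Theorem 1. ∎

## 5. Hypermaps

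### Definitions

A *rooted hypermap* consists of a set $D$ of $N$ darts, a root $\rho\in D$, and permutations $\sigma,\eta$ that generate a transitive group on $D$. It is considered up to relabelling. Its vertices, hyperedges and faces are the cycles of $\sigma$, $\eta$ and $\eta\sigma$. If their numbers are $v,p,f$, its genus $h$ is given by $v+p+f=N+2-2h$.

The *incidence graph* has one edge for each dart, joining the vertex and the hyperedge of that dart. A *cactus* is a hypermap whose incidence graph is a tree. By the genus formula, a cactus is planar and has one face.

Write $[x]$ for the hyperedge of $x$. The *medial digraph* has the hyperedges as nodes, and an arc $[x]\to[\sigma x]$ for each dart $x$. A *covered hypermap* is a rooted hypermap with a spanning arborescence of this digraph directed towards $[\rho]$. We regard the arborescence as a set $F$ of darts, one in each hyperedge other than $[\rho]$.

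This definition agrees with the existing notions in two cases.

*Maps.* Suppose all hyperedges have degree 2. Given a set $S$ of edges, let arc $x$ be followed by arc $\eta\sigma x$ if $[\sigma x]\in S$, and by arc $\sigma x$ otherwise. Every way of pairing incoming with outgoing arcs at the nodes arises from exactly one $S$. By [BC, Proposition 3.1], $S$ is a one-face spanning submap exactly when this rule gives a single Eulerian circuit. All outdegrees are 2, so the BEST theorem [AB] says that taking last exits, with the circuit read from $\rho$, is a bijection from Eulerian circuits to arborescences towards $[\rho]$. Thus we recover covered maps.

*Planar hypermaps.* Kálmán [K] defines a *hypertree* as a vector $(\deg_\Gamma(e)-1)_e$, where $e$ ranges over the hyperedges and $\Gamma$ is a spanning tree of the incidence graph. He proves that in the planar case the number of hypertrees equals the number of these arborescences. We use this only as an interpretation.

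We also need two standard facts. Let $\gamma=(0\,1\cdots n)$.

- Rooted bipartite one-face maps with $n+1$ edges are encoded by permutations $\pi$ of $\{0,\dots,n\}$. The white and black vertices are the cycles of $\pi$ and $\gamma\pi$.
- In genus 0, taking the cycles of $\pi$ is a bijection onto noncrossing partitions [Bi].

### Proof of Theorem 2

**The construction.** Given a covered hypermap, put $J=D\setminus F$. Then $\rho\in J$ and $|J|=N-p+1=n+1$.

No cycle of $\sigma$ lies inside $F$, since an arborescence has no directed cycle. Cut the cycles of $\sigma$ after each element of $J$. This produces $n+1$ segments, each ending with its only element of $J$. Close each segment into a cycle, and call the resulting permutation $\sigma_0$.

The incidence graph of $(\sigma_0,\eta)$ has $N$ edges and $(n+1)+p=N+1$ nodes. It is connected, because for each $x\in F$ the hyperedges $[x]$ and $[\sigma x]$ still share a vertex. Hence $(\sigma_0,\eta,\rho)$ is a cactus, and $c=\eta\sigma_0$ is a single cycle.

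Number the elements of $J$ as $0,\dots,n$ along $c$, starting at $\rho$. The permutation $\pi=\sigma_0^{-1}\sigma$ fixes $F$ pointwise, so it restricts to a permutation of $\{0,\dots,n\}$. The output is the cactus together with $\pi$.

**The parameters.** The permutation $\pi$ sends the end of each segment to the end of the next segment around the same vertex. So its cycles on $J$ correspond to the vertices.

The face permutation is $\eta\sigma=c\pi$. It agrees with $c$ on $F$, so each of its cycles meets $J$. Its first-return map on $J$ is $\gamma\pi$, so the faces correspond to the cycles of $\gamma\pi$.

Finally, $v+f=n+2-2h$, so the one-face map has genus $h$.

**The inverse.** The cactus determines $F$. Indeed, orient darts of $F$ from hyperedge to vertex, and darts of $J$ from vertex to hyperedge. Every node of the incidence tree except $[\rho]$ then has exactly one outgoing edge, so all edges point towards $[\rho]$. Thus $F$ consists of the darts joining non-root hyperedges to their parents. Since $\sigma=\sigma_0\pi$, the construction is injective.

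Now take any rooted cactus with the given degrees, and any $\pi$. Define $F$ by the description just given, and number $J=D\setminus F$ as above. Extend $\pi$ by the identity on $F$, and put $\sigma=\sigma_0\pi$.

Then $\sigma=\sigma_0$ on $F$. Starting from a non-root hyperedge, the arcs in $F$ move around its parent vertex until they reach its grandparent hyperedge. So they eventually reach $[\rho]$. Hence $F$ is an arborescence, and in particular $\langle\sigma,\eta\rangle$ is transitive.

Each cycle of $\sigma_0$ contains exactly one element of $J$, so cutting $\sigma$ after $J$ returns $\sigma_0$. This proves surjectivity. ∎

### Enumeration

Read along its face, a rooted cactus is a noncrossing partition of $N$ points, whose blocks may be taken to be either the hyperedges or the vertices. By Kreweras [Kr], there are $N!/\big((n+1)!\prod p_i!\big)$ cacti with the prescribed degrees. Jackson's formula, as stated in [BC, §1], is

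$$\sum_{\pi}x^{\mathrm{cyc}(\pi)}y^{\mathrm{cyc}(\gamma\pi)}=(n+1)!\sum_{a,b\ge1}\binom{n}{a-1,\,b-1,\,n-a-b+2}\binom xa\binom yb .$$

Theorem 2 therefore gives the following.

**Corollary 6.** Summing over covered hypermaps of all genera with the prescribed hyperedge degrees,

$$\sum x^vy^f=\frac{N!}{\prod_i p_i!}\sum_{a,b\ge1}\binom{n}{a-1,\,b-1,\,n-a-b+2}\binom xa\binom yb .$$

The number of planar covered hypermaps with $v$ vertices, $p$ hyperedges and $f$ faces is

$$\frac{N!\,(N-1)!}{v!\,(v-1)!\;p!\,(p-1)!\;f!\,(f-1)!},\qquad N=v+p+f-2.$$

The second formula is the product $N_{p-1,n}(1)\,N_{v-1,f-1}(1)$. The planar objects also occur as maximally blocked Eulerian maps, whose generating functions were studied by a different method in [BDG].

## 6. Longer shuffles, and limits of Theorem 1

A shuffle of $r$ parenthesis systems of sizes $k_1,\dots,k_r$, with sum $n$, is a tuple $(\alpha_1,\dots,\alpha_r)$ of matchings whose supports partition $X$. Equivalently, it is a nearest-neighbour walk in $\mathbb N^r$ from the origin to itself.

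**Corollary 7.** The map

$$(\alpha_1,\dots,\alpha_r)\longmapsto(\cdots(\alpha_1*\alpha_2)*\cdots)*\alpha_r$$

commutes with rotation. For fixed sizes $k_i$, a rotation of order $d\ge1$ that fixes a tree $T$ has exactly

$$\left.\frac{[n]!\,[n+1]!}{\prod_i[k_i]!\,[k_i+1]!}\right|_{q=e^{2\pi i/d}}$$

fixed points in the fibre over $T$.

For $r=3$, the shuffles are in explicit bijection with pairs consisting of a rooted plane tree with $n$ edges and a planar covered hypermap with $k_1+1$ vertices, $k_2+1$ faces and $k_3+1$ hyperedges.

*Proof.* Apply Theorem 1 to each product, using the induced cyclic order on the union of the two supports. A rotation of order $d$ acts on any nonempty invariant support as a rotation of order $d$. The fixed-point counts therefore multiply, and $\prod_{i\ge2}N_{k_1+\dots+k_{i-1},\,k_i}(q)$ telescopes to the stated polynomial.

For $r=3$, Theorem 1(b) encodes the fibre by two noncrossing partitions. The first has $n+1$ points and $k_1+k_2+1$ blocks, so it is a cactus with that many vertices and $k_3+1$ hyperedges. The second has $k_1+k_2+1$ points and $k_1+1$ blocks. Theorem 2 assembles them into the stated hypermap. ∎

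Two small examples show the limits of Theorem 1.

**The partition cannot also be made equivariant.** Take $k=l=1$. The half-turn fixes both trees, and exactly two of the six tree-rooted maps. An equivariant product decomposition would need an action of $\mathbb Z/4$ on the three two-block partitions in which the half-turn has exactly one fixed point. But in every action of $\mathbb Z/4$ on three points, the half-turn acts trivially.

**Part (a) cannot extend to covered maps of arbitrary genus.** The one-vertex torus map with two edges, with no edge marked, is a covered map fixed by all four rerootings. No plane tree with two edges has this property.
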